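# A short proof of the toric criterion for Poincaré–Dulac normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raissy characterized, by means of commuting torus actions, the existence of a holomorphic Poincaré–Dulac normalization for germs of biholomorphism of $\mathbb C^n$ in three arithmetic cases. We give a short, self-contained proof of her theorem. The toric degree turns out to be the least number of generators of the group generated by the eigenvalues, and the study of torsion then reduces to counting ranks. We also remove the compatibility hypothesis for non-diagonalizable linear parts. Allowing a finite cyclic factor next to the torus, we obtain a criterion valid for every germ.

*Mathematics Subject Classification.* Primary 37F99; Secondary 32H50, 37G05.
*Key words and phrases.* Poincaré–Dulac normal form, torus actions, toric degree, torsion.

## 1. Introduction

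Throughout the paper $f$ is a germ of biholomorphism of $\mathbb C^n$ with $f(O)=O$. We list the eigenvalues of $\mathrm df_O$, with multiplicity, as $\lambda=(\lambda_1,\dots,\lambda_n)$, and we choose $\varphi\in\mathbb C^n$ with $\lambda_j=e^{2\pi i\varphi_j}$.

For an $n$-tuple $a$ of elements of any abelian group, write $a^Q=a_1^{q_1}\cdots a_n^{q_n}$ and define its set of *resonances* by
$$\operatorname{Res}(a)=\{(Q,j)\mid Q\in\mathbb N^n,\ |Q|\ge2,\ a^Q=a_j\}.$$
A matrix $\Theta\in M_{n\times s}(\mathbb Z)$ is regarded as the $n$-tuple of its rows $\theta_j\in\mathbb Z^s$. Its resonances are thus the relations $\sum_h q_h\theta_h=\theta_j$ with $|Q|\ge 2$.

By the theorem of Poincaré and Dulac (see [Ar]), a formal change of coordinates brings $f$ to *normal form*: the linear part is a Jordan matrix, and each nonlinear monomial $z^Qe_j$ has $(Q,j)\in\operatorname{Res}(\lambda)$. We call $f$ *normalizable* if a holomorphic change of coordinates achieves this.

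Zung [Zu] showed that a vector field is holomorphically normalizable exactly when it is preserved by a torus action with suitable weights. Raissy [Ra] took up the question for maps, where roots of unity create new difficulties. We recall her definitions in matrix notation.

**Definition 1.1.** The *toric degree* of $f$ is the least $r$ for which
$$\varphi\equiv\Theta\alpha \pmod{\mathbb Z^n}$$
with $\Theta\in M_{n\times r}(\mathbb Z)$ and $\alpha\in\mathbb C^r$. Such a $\Theta$ is a *toric matrix*, with *coefficients* $\alpha_1,\dots,\alpha_r$. It is *reduced* if $\alpha_1=1/m$ for an integer $m\ge2$, and the greatest common divisor of $m$ and the entries of the first column is $1$. In that case $\Theta'$ denotes $\Theta$ with its first column deleted.

In the language of [Ra], the columns of $\Theta$ are an $r$-tuple of toric vectors, and those of $\Theta'$ are reduced torsion-free toric vectors. As in [Ra] we assume $r\ge1$, since otherwise all eigenvalues equal $1$ and $f$ is trivially normalizable.

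**Definition 1.2.** (Écalle [É]) The *torsion* of $f$ is the integer $\tau\ge1$ given by
$$\mathbb Q\cap(\mathbb Z+\mathbb Z\varphi_1+\dots+\mathbb Z\varphi_n)=\tfrac1\tau\mathbb Z .$$

It exists because the left-hand side is a finitely generated subgroup of $\mathbb Q$ containing $\mathbb Z$.

We shall read both invariants off the group
$$\Gamma=\langle\lambda_1,\dots,\lambda_n\rangle\subset\mathbb C^*,$$
whose rank we denote by $d$. The next statement includes [Ra, Theorem 1.8].

**Theorem 1.1.** *Every toric matrix has rank $r$. Moreover:*

*(i) if $\tau=1$, then $r=d$, and $1,\alpha_1,\dots,\alpha_r$ are rationally independent for every choice of toric matrix and coefficients;*

*(ii) if $\tau>1$, then $r=d+1$, and $1,\alpha_1,\dots,\alpha_r$ are rationally dependent for every such choice. Reduced matrices exist, and each of them satisfies $\operatorname{Res}(\Theta')=\operatorname{Res}(\lambda_1^\tau,\dots,\lambda_n^\tau)$.*

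In particular the following cases are well defined.

**Definition 1.3.** The germ $f$ is *torsion-free* if $1,\alpha_1,\dots,\alpha_r$ are rationally independent. If they are not, $f$ has *impure torsion* when $\operatorname{Res}(\Theta')=\operatorname{Res}(\lambda)$ for the reduced matrices $\Theta$, and *pure torsion* otherwise. A reduced matrix is *simple* if $\operatorname{Res}(\Theta)=\operatorname{Res}(\lambda)$. A germ with pure torsion *can be simplified* if it has a simple matrix.

Here is the main result of [Ra], where it is divided into Theorems 1.9–1.11 and Proposition 1.12. Weights and compatibility are defined in Section 2.

**Theorem 1.2.** (Raissy [Ra]) *Let $f$ have toric degree $1\le r\le n$.*

*(i) If $f$ is torsion-free, it is normalizable if and only if it commutes with an effective holomorphic action of $\mathbb T^r$ whose weight matrix is toric.*

*(ii) If $f$ has impure torsion, it is normalizable if and only if it commutes with an effective holomorphic action of $\mathbb T^{r-1}$ with weight matrix $\Theta'$, for some reduced $\Theta$.*

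*(iii) If $f$ can be simplified, it is normalizable if and only if it commutes with a holomorphic action of $\mathbb T^r$, with finite kernel, whose weight matrix is simple. Any simple matrix compatible with $\mathrm df_O$ may be prescribed as the weight matrix.*

*(iv) In every case, if $f$ commutes with a holomorphic action of $\mathbb T^r$ whose weight matrix is toric, then $f$ is normalizable.*

Part (iii) differs from the original in two respects. First, for non-diagonalizable $\mathrm df_O$ it is assumed in [Ra] that a compatible simple matrix exists; we prove that one always does. Second, the action in (iii) is called effective in [Ra]. There the word has to mean "with finite kernel", as Example 6.1 shows. The kernel depends only on the weight matrix, so our action has trivial kernel whenever the prescribed matrix allows it.

For germs with pure torsion that cannot be simplified, [Ra] gives only the sufficient condition (iv). Our proof also yields the following.

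**Theorem 1.3.** *Identify $\Gamma\cong\mathbb Z/\tau\mathbb Z\times\mathbb Z^d$ with the character group of $G=\mathbb Z/\tau\mathbb Z\times\mathbb T^d$, and let $w_j$ be the character corresponding to $\lambda_j$. Then $f$ is normalizable if and only if it commutes with an effective holomorphic action of $G$ with weights $w_1,\dots,w_n$.*

The only analytic tool is Bochner's averaging [B], used just as in [Zu] and [Ra]; we include the argument and claim no novelty for it. The group $G$ is also a familiar object. It is the maximal compact subgroup of the Zariski closure of the group generated by $\operatorname{diag}(\lambda)$; see [Ri] for such closures in local dynamics.

The simplification lies in the arithmetic, which takes up most of the proof in [Ra], the only earlier proof we know. There, toric representations are modified and compared with one another (Lemmas 4.3, 4.9, 7.1, 7.3, 7.6 and Propositions 4.10, 4.14), and the link with $\tau$ requires solving a system of congruences (Theorem 5.3). Here a toric representation is viewed as a map from a lattice onto $\Gamma$, and a single rank count replaces all of these steps. The algebraic input is the structure theorem for finitely generated abelian groups.

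Section 2 fixes the conventions and Section 3 contains the averaging argument. Theorem 1.1 is proved in Section 4, and Theorems 1.2 and 1.3 in Section 5. Section 6, which the proofs do not use, gives two examples and a criterion for the existence of simple matrices.

## 2. Preliminaries

Put $\Lambda=\operatorname{diag}(\lambda)$. Holomorphic coordinates centred at $O$ are *adapted* if in them the semisimple part of $\mathrm df_O$ is $\Lambda$. Comparing Taylor coefficients, for any germ $g$ and any $t\in(\mathbb C^*)^n$ we have
$$g\text{ commutes with }\operatorname{diag}(t)\iff t^Q=t_j\text{ for every monomial }z^Qe_j\text{ of }g.\tag{1}$$

This gives the classical reformulation (see, e.g., [JS, §2]): *$f$ is normalizable if and only if it commutes with $\Lambda$ in some adapted coordinates.* Indeed, up to the order of the coordinates, the Jordan form is reached by a linear change inside each eigenspace of $\Lambda$, and such a change preserves commutation with $\Lambda$.

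Let $G$ be a compact abelian Lie group. A *holomorphic action* of $G$ on $(\mathbb C^n,O)$ is a continuous map $(x,z)\mapsto A_x(z)$ from $G\times U$ to $\mathbb C^n$, with $U$ a ball around $O$, such that each $A_x$ is holomorphic and fixes $O$, and such that $A_0=\mathrm{Id}$ and $A_x\circ A_y=A_{x+y}$ as germs. It is *effective* if its kernel is trivial.

**Definition 2.1.** Let $w=(w_1,\dots,w_n)$ be characters of $G$, and put $D_x=\operatorname{diag}(w_j(x))$. An action commuting with $f$ has *weights* $w$ if, in some adapted coordinates, $\mathrm d(A_x)_O=D_x$ for all $x$. The tuple $w$ is *compatible* with $\mathrm df_O$ if, in some adapted coordinates, $\mathrm df_O$ commutes with all the $D_x$.

Using adapted coordinates pairs the $j$-th weight with the $j$-th eigenvalue, as is done implicitly in [Ra].

**Remark 2.1.** Compatibility is automatic if $\mathrm df_O$ is diagonalizable. It also holds if $w_j=w_h$ whenever $\lambda_j=\lambda_h$, because then each $D_x$ is scalar on every eigenspace of $\Lambda$.

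The characters of $\mathbb T^s=\mathbb R^s/\mathbb Z^s$ are the maps $x\mapsto e^{2\pi i\langle\theta,x\rangle}$ with $\theta\in\mathbb Z^s$. The weights of a torus action therefore form the rows of a *weight matrix* $\Theta\in M_{n\times s}(\mathbb Z)$, and $\operatorname{Res}(w)=\operatorname{Res}(\Theta)$. The kernel of $D$ is $\{x\in\mathbb R^s\mid\Theta x\in\mathbb Z^n\}/\mathbb Z^s$. It is finite exactly when $\Theta$ has rank $s$, and trivial exactly when the rows generate $\mathbb Z^s$.

## 3. Group actions and normal forms

For tori, the next lemma is [Ra, Theorem 1.5].

**Lemma 3.1.** *The germ $f$ commutes with an action of $G$ with weights $w$ if and only if, in some adapted coordinates, it commutes with all the $D_x$. Any such action has the same kernel as $D$.*

*Proof.* If $f$ commutes with the $D_x$, take $A=D$ in those coordinates. Conversely, given $A$, use coordinates as in Definition 2.1 and set
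$$\psi(z)=\int_G D_x^{-1}A_x(z)\,dx,$$
where $dx$ is the Haar probability measure. Then $\psi$ is holomorphic on $U$, fixes $O$, and has $\mathrm d\psi_O=\mathrm{Id}$.

Fix $y\in G$ and a ball $V\subset U$ around $O$ with $A_y(V)\subset U$. By the identity principle, $A_x\circ A_y=A_{x+y}$ on $V$ for all $x$. Hence on $V$
$$\psi\circ A_y=\int_G D_x^{-1}A_{x+y}\,dx=D_y\circ\psi .$$
So $\psi$ defines adapted coordinates in which $A$ becomes $D$. ∎

**Corollary 3.2.** *(a) If $\operatorname{Res}(w)\subseteq\operatorname{Res}(\lambda)$ and $f$ commutes with an action with weights $w$, then $f$ is normalizable.*

*(b) If $\operatorname{Res}(\lambda)\subseteq\operatorname{Res}(w)$, the tuple $w$ is compatible with $\mathrm df_O$, and $f$ is normalizable, then $f$ commutes with an action with weights $w$.*

*Proof.* (a) In the coordinates of Lemma 3.1, the nonlinear monomials of $f$ belong to $\operatorname{Res}(w)\subseteq\operatorname{Res}(\lambda)$, by (1). The linear part commutes with its own semisimple part $\Lambda$. Hence $f$ commutes with $\Lambda$.

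(b) Choose adapted coordinates in which $f$ commutes with $\Lambda$. By compatibility there is an invertible matrix $C$ such that $C\,\mathrm df_O\,C^{-1}$ has semisimple part $\Lambda$ and commutes with the $D_x$. Uniqueness of the semisimple part gives $C\Lambda C^{-1}=\Lambda$, so $CfC^{-1}$ still commutes with $\Lambda$. Its nonlinear monomials thus belong to $\operatorname{Res}(\lambda)\subseteq\operatorname{Res}(w)$. Therefore $CfC^{-1}$ commutes with the $D_x$, and Lemma 3.1 applies. ∎

## 4. Toric degree and torsion

The map $t\mapsto e^{2\pi it}$ identifies $(\mathbb Z+\sum_j\mathbb Z\varphi_j)/\mathbb Z$ with $\Gamma$, and $\frac1\tau\mathbb Z/\mathbb Z$ with the group of roots of unity in $\Gamma$. By the structure theorem,
$$\Gamma=\langle e^{2\pi i/\tau}\rangle\times F,\qquad F\cong\mathbb Z^d.\tag{2}$$
We fix a basis of $F$.

For $\Theta\in M_{n\times s}(\mathbb Z)$ and $\alpha\in\mathbb C^s$, the congruence $\varphi\equiv\Theta\alpha$ says exactly that the homomorphism
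$$\chi\colon\mathbb Z^s\to\mathbb C^*,\qquad\chi(v)=e^{2\pi i\langle v,\alpha\rangle},$$
sends each row $\theta_j$ to $\lambda_j$. Homomorphisms preserve relations, so any such congruence implies
$$\operatorname{Res}(\Theta)\subseteq\operatorname{Res}(\lambda).\tag{3}$$

*Proof of Theorem 1.1.* Express the $\lambda_j$ in the generators of (2), omitting the first generator if $\tau=1$. The exponents form a matrix $\Theta_0$ that satisfies a congruence as above. It has $d$ columns if $\tau=1$, and $d+1$ columns if $\tau>1$. Hence $r\le d$ and $r\le d+1$, respectively.

Now let $\Theta$ be any toric matrix, with coefficients $\alpha$, and let $M\subseteq\mathbb Z^r$ be the lattice generated by its rows. Since $\chi(M)=\Gamma$, we have $\operatorname{rank}M\ge d$. Equality makes $\chi|_M$ injective, and so forces $\tau=1$. Since also $\operatorname{rank}M\le r$, we conclude that
$$\operatorname{rank}M=r=\begin{cases}d&\text{if }\tau=1,\\ d+1&\text{if }\tau>1.\end{cases}$$
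In particular $\Theta_0$ is toric, and $M$ has finite index in $\mathbb Z^r$. Thus
$$\operatorname{rank}\ker\chi=\operatorname{rank}(M\cap\ker\chi)=r-d .$$
The numbers $1,\alpha_1,\dots,\alpha_r$ are rationally dependent exactly when $\ker\chi\ne0$, that is, exactly when $\tau>1$.

Suppose $\tau>1$. The first coefficient of $\Theta_0$ is $1/\tau$, and the entries of its first column generate $\mathbb Z/\tau\mathbb Z$ because the $\lambda_j$ generate $\Gamma$. So $\Theta_0$ is reduced.

For any reduced $\Theta$, the group $\ker\chi$ has rank one and contains $me_1$, so it lies in $\mathbb Ze_1$. As $\chi(e_1)=e^{2\pi i/m}$, we get
$$\ker\chi=m\mathbb Ze_1.\tag{4}$$
Hence $\chi(v)$ is a root of unity if and only if $v\in\mathbb Ze_1$. For a row vector $P\in\mathbb Z^n$ we have $\chi(P\Theta)=\lambda^P\in\Gamma$, and therefore
$$P\Theta'=0\iff\lambda^P\text{ is a root of unity}\iff\lambda^{\tau P}=1.\tag{5}$$
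Taking $P=Q-e_j$ gives the last assertion. ∎

**Remark 4.1.** The proof shows that $r$ is the least number of generators of $\Gamma$. By (5), a germ with $\tau>1$ has impure torsion exactly when $f$ and $f^\tau$ have the same resonances.

## 5. Poincaré–Dulac normal form with and without torsion

*Proof of Theorem 1.2.* Part (iv) follows from (3) and Corollary 3.2(a), and it contains the sufficiency in (i) and (iii). Sufficiency in (ii) also follows from Corollary 3.2(a), since there $\operatorname{Res}(\Theta')=\operatorname{Res}(\lambda)$. From now on let $f$ be normalizable.

For (i) and (ii), let $\Xi$ be the matrix whose $j$-th row is the projection of $\lambda_j$ to $F\cong\mathbb Z^d$. Thus $\Xi=\Theta_0$ in case (i), and $\Xi=\Theta_0'$ in case (ii). The projection is a surjective homomorphism. Hence $\operatorname{Res}(\lambda)\subseteq\operatorname{Res}(\Xi)$, equal eigenvalues give equal rows, and the rows generate $\mathbb Z^d$. Remark 2.1 and Corollary 3.2(b) give an action with weight matrix $\Xi$ commuting with $f$, and it is effective by Lemma 3.1.

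For (iii), Corollary 3.2(b) applies to any compatible simple matrix. The resulting action has finite kernel because the matrix has rank $r$. It remains to produce such a matrix.

Let $\Theta$ be simple, let $\sigma(j)$ be the least index with $\lambda_{\sigma(j)}=\lambda_j$, and let $\widetilde\Theta$ have rows $\tilde\theta_j=\theta_{\sigma(j)}$. This matrix is compatible by Remark 2.1. It is toric with the same coefficients, because $\chi(\tilde\theta_j)=\lambda_j$. It is reduced, because $\tilde\theta_j-\theta_j\in m\mathbb Ze_1$ by (4).

Finally, a resonance $\lambda_{h_1}\cdots\lambda_{h_k}=\lambda_j$, with $k\ge2$, remains a resonance when $\sigma$ is applied to all its indices. Since $\Theta$ is simple,
$$\theta_{\sigma(h_1)}+\dots+\theta_{\sigma(h_k)}=\theta_{\sigma(j)} .$$
So $\operatorname{Res}(\lambda)\subseteq\operatorname{Res}(\widetilde\Theta)$, and $\widetilde\Theta$ is simple by (3). ∎

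*Proof of Theorem 1.3.* The tuples $w$ and $\lambda$ correspond under an isomorphism of groups. So $\operatorname{Res}(w)=\operatorname{Res}(\lambda)$, and $w$ is compatible by Remark 2.1. Both parts of Corollary 3.2 therefore apply. The $w_j$ generate the character group of $G$, so every action with these weights is effective. ∎

## 6. More on the pure torsion case

We first show that a trivial kernel cannot be required in Theorem 1.2(iii).

**Example 6.1.** Let $f=\Lambda$, with
$$\varphi=\begin{pmatrix}\sqrt2\\ 2\sqrt2+2/5\end{pmatrix}=\begin{pmatrix}0&1\\2&2\end{pmatrix}\begin{pmatrix}1/5\\ \sqrt2\end{pmatrix}.$$
Here $\tau=5$, $d=1$, $r=2$, and the displayed matrix $\Theta$ is reduced. The only resonance of $\Theta'$ is $((2,0),2)$, while $\lambda_1^2\ne\lambda_2$. By (5) and (3), $\operatorname{Res}(\lambda)=\operatorname{Res}(\Theta)=\varnothing$. So $f$ has pure torsion and can be simplified, and it is already in normal form.

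Suppose that the rows of some reduced matrix $N$, with first coefficient $1/m$, generate $\mathbb Z^2$. For $P=(-2,1)$ the vector $PN$ is then primitive, and it lies in $\mathbb Ze_1$ by (5). Hence $PN=\pm e_1$ and
$$e^{4\pi i/5}=\lambda^P=e^{\pm2\pi i/m},$$
which holds for no integer $m\ge 2$. Thus no action with a reduced weight matrix has trivial kernel.

**Remark 6.2.** The only obstruction is the normalization $\alpha_1=1/m$. Rewrite the rows of a compatible simple matrix in a basis of the lattice they generate. The result is a compatible toric matrix with the same resonances, whose rows generate $\mathbb Z^r$. So the equivalence in Theorem 1.2(i), with an effective action, also holds for germs that can be simplified.

The condition in Theorem 1.2(iv) is not necessary in general.

**Example 6.3.** The germ $f(z)=-z+z^3$ is in normal form, with $r=1$, $\tau=2$ and $d=0$. A toric matrix is a nonzero integer, and so has no resonances. By Lemma 3.1 and (1), a commuting action with such a weight would make $f$ conjugate to $-z$. This is impossible, since $f^2(z)=z-2z^3+\cdots$. The action provided by Theorem 1.3 is $z\mapsto\pm z$.

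In [Ra, §7] the existence of a simple matrix is tested using generators of a monoid of resonances. The group $\Gamma$ gives a direct criterion.

**Proposition 6.4.** *Let $\tau>1$, and let $R$ be the set of integer points in the $\mathbb Q$-span of the vectors $Q-e_j$ with $(Q,j)\in\operatorname{Res}(\lambda)$. A simple matrix exists if and only if $\lambda^P=1$ for all $P\in R$.*

*Proof.* If $\Theta$ is simple and $P\in R$, then $P\Theta=0$, so $\lambda^P=\chi(P\Theta)=1$.

Conversely, suppose that $P\mapsto\lambda^P$ factors through $\mathbb Z^n/R$. This quotient is free, so the induced map lifts through the surjection $\chi_0\colon\mathbb Z^r\to\Gamma$ attached to $\Theta_0$. The images of $e_1,\dots,e_n$ under the lift are the rows of a toric matrix $\Theta$, with the coefficients of $\Theta_0$ and with $P\Theta=0$ for all $P\in R$. By (4) these rows differ from those of $\Theta_0$ by multiples of $\tau e_1$, so $\Theta$ is reduced. Since $\operatorname{Res}(\lambda)\subseteq\operatorname{Res}(\Theta)$, it is simple by (3). ∎

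## References

[Ar] Arnold, V. I.: *Geometrical methods in the theory of ordinary differential equations*, Springer-Verlag, 1988.

[B] Bochner, S.: *Compact groups of differentiable transformations*, Ann. of Math. (2) **46** (1945), 372–381.

[É] Écalle, J.: *Singularités non abordables par la géométrie*, Ann. Inst. Fourier (Grenoble) **42** (1992), 73–164.

[JS] Jiang, K., Stolovitch, L.: *Complete integrability of diffeomorphisms and their local normal forms*, arXiv:2007.10630.

[Ra] Raissy, J.: *Torus actions in the normalization problem*, J. Geom. Anal. **20** (2010), 472–524; arXiv:0904.0319. Statement numbers refer to the arXiv text.

[Ri] Ribón, J.: *Finite dimensional groups of local diffeomorphisms*, arXiv:1606.02943.

[Zu] Zung, N. T.: *Convergence versus integrability in Poincaré–Dulac normal form*, Math. Res. Lett. **9** (2002), 217–228.
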